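\documentclass[letterpaper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introqst}[introthm]{Question}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title[Short proofs of single generation]{Short proofs of single generation for $C^*$-algebras with comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the two main theorems of Bouwen, Castillejos and Curda on the generator problem: their small area criterion over a Cantor spectrum subalgebra, and the bound of one on the generator rank of simple, separable, tracially AF algebras. For regular subalgebras the method needs neither traces nor comparison. In particular, every crossed product of a minimal action of a countable group on the Cantor space is singly generated.
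\end{abstract}

\maketitle

\section{Introduction}

Kadison's problem list of 1967 asks if one operator always suffices to generate a von Neumann algebra on a separable Hilbert space (see \cite{Ge}). A positive answer in the last open case, that of $\mathrm{II}_1$ factors, was announced in \cite{OpenAI}. For $C^*$-algebras the answer is negative, even for simple, unital AH algebras \cite{ELNcounter}, and one is left with the following.

\begin{introqst}[{cf.\ \cite[Question~1.2]{TW}}]
Which separable $C^*$-algebras are singly generated?
\end{introqst}

Bouwen, Castillejos and Curda \cite{BCC} recently found two sufficient conditions based on comparison. We reprove both in full and remove several hypotheses from their applications. The algebras we treat are:
\begin{enumerate}
\item those generated by elements of small area over a Cantor spectrum subalgebra with comparison (Theorem~\ref{intro:area});
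\item those with a regular Cantor spectrum subalgebra whose non-zero projections are full (Theorem~\ref{intro:regular});
\item simple tracially AF algebras (Theorem~\ref{intro:TAF}).
\end{enumerate}
We first place these results among earlier work.

\subsection{Earlier results on single generation}
Most constructions of generators follow a principle of Olsen and Zame \cite{OZ}: one self-adjoint element provides projections, and these cut a second self-adjoint element into blocks where information is stored. Shen \cite{Shen} added that the few non-zero entries of a sparse matrix can be packed into a small corner; see also \cite{DSSW}. Single generation is known for unital, separable, $\mathcal Z$-stable algebras \cite{TW}, for Villadsen algebras of the first type \cite{LNR}, and for certain crossed products by finitely generated amenable groups \cite{ELNcrossed}.

After \cite{BCC}, Elliott, Li and Niu \cite{ELN} proved that simple, separable, unital $C^*$-algebras with traces and strict comparison are singly generated, and have generator rank at most one if they also have real rank zero. Their proof adapts the method of \cite{OpenAI} to uniform tracial completions. Ma \cite{Ma} obtained a related theorem from \cite{OpenAI} and \cite{ELN}. These results reach many algebras that we do not, by much longer arguments. They assume comparison for the algebra being generated, which Theorems~\ref{intro:area} and~\ref{intro:regular} do not.

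\subsection{Generators over a Cantor spectrum subalgebra}
An element has small area if, for suitable partitions of the Cantor space $X$, its non-zero matrix entries cover an arbitrarily small part of $X\times X$ (Definition~\ref{def:area}).

\begin{introthm}[{\cite[Theorem~3.15]{BCC}}]\label{intro:area}
Let $X$ be the Cantor space and let $C(X)\subseteq B\subseteq A$ be unital inclusions of separable $C^*$-algebras. Assume that
\begin{enumerate}
\item $B$ is simple and has a unique trace $\tau$, which is diffuse on $C(X)$;
\item $B$ has strict comparison, or $C(X)$ has dynamical comparison relative to $B$;
\item $A$ is generated by elements of small area with respect to $(C(X),\tau)$.
\end{enumerate}
Then $A$ is singly generated.
\end{introthm}

The proof in \cite{BCC} builds a sequence of matrix algebras by an induction with ten conditions, and applies Shen's theorem to each of them. We keep the notion of area, Shen's packing idea and the use of comparison to move blocks, but we need no matrix units and no induction. Our first generator is just a generator of $C(X)$. Each element of small area is stored, independently of the others, in a thin strip of the second generator. The only difficulty is that strips may cross. We avoid this by placing them according to the Paley tournament on seven vertices, the classical example of a tournament in which any two players are beaten by a common third (see \cite{Erdos}).

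In the applications in \cite{BCC}, the subalgebra is regular, and normalizers are shown to have small area by means of the Rokhlin lemma. A normalizer can instead be stored in a strip directly. This gives the following statement, which we have not found in the literature.

\begin{introthm}\label{intro:regular}
Let $X$ be the Cantor space and let $A$ be a separable, unital $C^*$-algebra containing $C(X)$ as a unital, regular subalgebra. If every non-zero projection of $C(X)$ is full in $A$, then $A$ is singly generated.
\end{introthm}

This covers all the classes listed in \cite[Theorem~2]{BCC}, without their assumptions on traces and comparison (Corollary~\ref{cor:examples}). Storing blocks in vacant positions, and using minimality to work in a small corner, also feature in \cite{ELNcrossed}.

\subsection{Generators of tracially AF algebras}

\begin{introthm}[{\cite[Theorem~4.6]{BCC}}]\label{intro:TAF}
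Every simple, separable, tracially AF $C^*$-algebra has generator rank at most one, and hence is singly generated.
\end{introthm}

As in \cite{BCC}, we separate the finite-dimensional corner from the remainder by spectra, and move the remainder into that corner with a partial isometry. The proof there first refines the approximation to obtain a tensor factor $M_5(\mathbb C)$, and then encodes four separate elements. We observe that, by the Baire argument of Thiel \cite{Thiel}, it is enough to approximate \emph{positive} elements. A positive remainder can be written as $t^*t$ for one off-diagonal block $t$, so a single perturbation suffices. The only structural input is Lin's theorem that these algebras have real rank zero and stable rank one.

\section{Preliminaries}

We write $C^*(S)$ for the $C^*$-algebra generated by $S$, without adjoining a unit. If $x$ and $y$ are self-adjoint, then $C^*(x,y)=C^*(x+iy)$.

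\subsection{Normalizers}
Let $D\subseteq A$ be a unital inclusion. An element $a\in A$ is a \emph{normalizer} of $D$ if $aDa^*\subseteq D$ and $a^*Da\subseteq D$; in particular $aa^*$ and $a^*a$ are then in $D$. The subalgebra $D$ is \emph{regular} if its normalizers generate $A$. Products and adjoints of normalizers are normalizers, so in this case they span a dense subspace of $A$.

\subsection{Traces and comparison}\label{sec:comparison}
Traces are tracial states, and $\precsim$ denotes Cuntz subequivalence. For projections, $p\precsim q$ holds exactly when there is $v$ with $v^*v=p$ and $vv^*\leq q$. A state on $C(X)$ is \emph{diffuse} if the corresponding measure has no atoms.

Let $B$ have a unique trace $\tau$, and put $d_\tau(a)=\lim_k\tau(a^{1/k})$. Then $B$ has \emph{strict comparison} if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ for positive $a,b\in B\otimes\mathcal K$. An abelian subalgebra $D\subseteq B$ has \emph{dynamical comparison} relative to $B$ if, for projections $p,q\in D$ with $\tau(p)<\tau(q)$, some normalizer of $D$ in $B$ implements $p\precsim q$. If $D\subseteq B\subseteq A$, either property gives
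\begin{equation}\label{eq:comparison}
\tau(p)<\tau(q)\ \Longrightarrow\ p\precsim q \text{ in } A,\qquad\text{for all projections } p,q\in D.
\end{equation}
This is all we use.

\subsection{Generator rank}
Let $A^\sim$ be the minimal unitization of $A$. By definition \cite[Definitions~2.1 and~3.1]{Thiel}, $A$ has \emph{generator rank} at most one, written $\gr(A)\leq1$, if for all $a,b\in A^\sim_{sa}$, $c\in A^\sim$ and $\varepsilon>0$ there are $x,y\in A^\sim_{sa}$ within $\varepsilon$ of $a,b$, respectively, with $\dist(c,C^*(x,y))<\varepsilon$. This certainly holds if the self-adjoint pairs generating $A^\sim$ are dense.

\section{$C^*$-algebras with a Cantor spectrum subalgebra}

Throughout this section, $X$ is the Cantor space, $A$ is a separable, unital $C^*$-algebra, and $D=C(X)$ is a unital subalgebra of $A$. A \emph{partition} of a projection $p\in D$ is a finite set of non-zero, mutually orthogonal projections in $D$ with sum $p$.

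Any continuous injection $h\colon X\to[1,2]$ generates $D$. It is therefore enough to find one self-adjoint $y$ with $A=C^*(D,y)$. We first reduce this to a problem about individual elements, and then solve that problem for elements of small area and for normalizers.

\subsection{Codes}

\begin{defn}\label{def:code}
Let $g,q\in D$ be orthogonal projections with $q\neq0$, and let $x\in gAg$. A \emph{$(q,g)$-code} for $x$ is a self-adjoint element
\begin{equation}
y\in qAq+qAg+gAq\qquad\text{such that}\qquad x\in C^*(D,y).
\end{equation}
We call $x\in A$ \emph{codable} if it has a $(q,g)$-code for all such $g,q$ with $x\in gAg$.
\end{defn}

A code lives in the rows and columns under $q$. When two codes are added, the rows of one meet the columns of the other. The next proof arranges that at most one of the two uses each such meeting place.

\begin{prop}\label{prop:sum}
Suppose that $A$ is generated by a set $\mathcal X$ of codable elements, and that $p\mathcal Xp'\subseteq\mathcal X$ for all projections $p,p'\in D$. Then $A=C^*(D,y)$ for some $y\in A_{sa}$. In particular, $A$ is singly generated.
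\end{prop}

\begin{proof}
Choose a partition $\{e_a\}_{a\in\mathbb Z/7\mathbb Z}$ of $1$, and put
\begin{equation}
E_c:=e_{c+1}+e_{c+2}+e_{c+4},\qquad c\in\mathbb Z/7\mathbb Z.
\end{equation}
Modulo $7$, every residue is a difference of two elements of $\{1,2,4\}$, and this set is disjoint from its negative $\{6,5,3\}$. Hence:
\begin{enumerate}[label=(T\arabic*)]
\item for all $a,b$ there is $c$ with $e_a\leq E_c$ and $e_b\leq E_c$;
\item for all $c,c'$ we have $e_cE_{c'}=0$ or $e_{c'}E_c=0$.
\end{enumerate}

Since $A$ is separable, it is generated by countably many elements of $\mathcal X$. Replace each such $x$ by its blocks $e_axe_b$. By (T1), we get a generating sequence $(x_n)_{n\geq1}$ in $\mathcal X$ and indices $c_n$ such that $x_n\in g_nAg_n$, where $g_n:=E_{c_n}$. Every non-empty clopen subset of $X$ contains infinitely many disjoint non-empty clopen sets, so there are mutually orthogonal, non-zero projections $q_n\leq e_{c_n}$ in $D$. Note that $q_ng_n=0$.

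Let $y_n$ be a $(q_n,g_n)$-code for $x_n$, rescaled so that $\norm{y_n}\leq2^{-n}$, and set $y:=\sum_ny_n$. For $m\neq n$ we have $q_nq_m=0$, and so $q_ny_m=q_ng_my_mq_m$. Therefore
\begin{equation}
q_ny_mq_n=0\qquad\text{and}\qquad q_ny_mg_n=(q_ng_m)\,y_m\,(q_mg_n)=0,
\end{equation}
the last equality by (T2). It follows that
\begin{equation}
y_n=q_nyq_n+q_nyg_n+g_nyq_n\in C^*(D,y).
\end{equation}
Thus $C^*(D,y)$ contains every $x_n$.
\end{proof}

\subsection{The area of an element}
In this subsection and the next, $\tau$ is a faithful, diffuse state on $D$.

\begin{defn}[{\cite{Shen}, \cite[Definitions~3.4 and~3.6]{BCC}}]\label{def:area}
For $x\in A$ and a partition $P$ of $1$, put
\begin{equation}
\mathcal I(x\mid P):=\sum_{p,p'\in P:\ pxp'\neq0}\tau(p)\tau(p').
\end{equation}
We say that $x$ has \emph{small area} with respect to $(D,\tau)$ if $\inf_P\mathcal I(x\mid P)=0$.
\end{defn}

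Refining $P$ does not increase $\mathcal I(x\mid P)$. If $x$ has small area, then so does $pxp'$ for all projections $p,p'\in D$. Indeed, once $P$ refines $\{p,1-p\}$ and $\{p',1-p'\}$, each block of $pxp'$ is either zero or the corresponding block of $x$.

\begin{lemma}\label{lem:cut}
If $p\in D$ is a projection and $0<\eta\leq\tau(p)$, then $p$ has a partition whose members all have trace in $[\eta,3\eta)$.
\end{lemma}

\begin{proof}
As there are no atoms, each point of $X$ has a clopen neighborhood of measure less than $\eta$. By compactness, $p$ has a partition into pieces of trace less than $\eta$. Collect these pieces into groups, closing each group as soon as its trace reaches $\eta$. Each closed group has trace less than $2\eta$. The pieces left over have total trace less than $\eta$; add them to the last closed group.
\end{proof}

\subsection{Obtaining single generation}
We cut $q$ into pieces slightly larger than those of $g$. The strip $qAg$ will hold one partial isometry from each piece of $g$ into each piece of $q$. The square $qAq$ will hold the non-zero entries of $x$, transported by these partial isometries.

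\begin{lemma}\label{lem:areacode}
If \eqref{eq:comparison} holds, then every element of small area is codable.
\end{lemma}

\begin{proof}
Let $g,q$ be as in Definition~\ref{def:code}, and let $x\in gAg$ have small area. Choose a partition $P$ of $1$ refining $\{g,1-g\}$ with $\mathcal I(x\mid P)<(\tau(q)/18)^2$. Fix $\eta>0$ such that $9\eta\leq\tau(q)$ and $\eta\leq\tau(p)$ for all $p\in P$. Apply Lemma~\ref{lem:cut} to the members of $P$ under $g$, and to $q$ with $3\eta$ in place of $\eta$. This gives partitions $\{p_i\}_{i=1}^N$ of $g$ and $\{q_k\}_{k=1}^M$ of $q$ with
\begin{equation}
\eta\leq\tau(p_i)<3\eta\leq\tau(q_k)<9\eta.
\end{equation}
By \eqref{eq:comparison}, for all $k$ and $i$ there is $v_{ki}\in q_kAp_i$ with $v_{ki}^*v_{ki}=p_i$.

Let $S:=\{(i,j)\mid p_ixp_j\neq0\}$. Then $|S|\eta^2\leq\mathcal I(x\mid P)$. Also $M>\tau(q)/(9\eta)\geq1$, so
\begin{equation}
|S|<\Bigl(\frac{\tau(q)}{18\eta}\Bigr)^2<\frac{M^2}{4}\leq\binom M2 .
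\end{equation}
We may thus assign distinct pairs $(k,l)$ with $1\leq k<l\leq M$ to the elements $(i,j)$ of $S$. Writing $(i,j)\mapsto(k,l)$ for this assignment, define
\begin{equation}
z:=\sum_{k,i}v_{ki}+\sum_{(i,j)\mapsto(k,l)}v_{ki}\,x\,v_{lj}^*,\qquad y:=z+z^*.
\end{equation}
The first sum lies in $qAg$, and the second is strictly upper triangular in $qAq$. Hence $q_kyp_i=v_{ki}$ for all $k,i$, and $q_kyq_l=v_{ki}xv_{lj}^*$ whenever $(i,j)\mapsto(k,l)$. Consequently
\begin{equation}
x=\sum_{(i,j)\in S}p_ixp_j=\sum_{(i,j)\mapsto(k,l)}(q_kyp_i)^*(q_kyq_l)(q_lyp_j)\in C^*(D,y),
\end{equation}
and $y$ is a $(q,g)$-code for $x$.
\end{proof}

\begin{thm}\label{thm:area}
Let $\tau$ be a faithful, diffuse state on $D$ satisfying \eqref{eq:comparison}. If $A$ is generated by elements of small area, then $A$ is singly generated.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:areacode} and the remarks after Definition~\ref{def:area}, Proposition~\ref{prop:sum} applies to the set of all elements of small area.
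\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:area}]
The trace $\tau$ is faithful because $B$ is simple, and \eqref{eq:comparison} holds by \S\ref{sec:comparison}. Apply Theorem~\ref{thm:area}.
\end{proof}

\subsection{Codes for normalizers}
This subsection proves Theorem~\ref{intro:regular} and is not needed for the other two theorems. Assume that $D$ is regular in $A$ and that every non-zero projection of $D$ is full in $A$. The following lemma takes the place of comparison.

\begin{lemma}\label{lem:local}
If $g,q\in D$ are projections and $q\neq0$, then $g$ has a partition $\{r_j\}_j$ with $r_j\precsim q$ for all $j$.
\end{lemma}

\begin{proof}
Let $s\in X$, and extend evaluation at $s$ to a state $\varphi$ on $A$. Since $q$ is full and the normalizers span a dense subspace, there are normalizers $a,b$ with $\varphi(aqb)\neq0$. By the Cauchy--Schwarz inequality, the function $f:=aqa^*\in D$ has $f(s)>0$. Let $r$ be the indicator function of a clopen neighborhood of $s$ on which $f>0$, and put $v:=qa^*(rf^{-1/2})$. Then $v^*v=r$ and $vv^*\leq q$. Finitely many such neighborhoods cover $X$. Make them disjoint and intersect them with the support of $g$.
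\end{proof}

\begin{lemma}\label{lem:normalizercode}
Every normalizer of $D$ is codable.
\end{lemma}

\begin{proof}
Let $g,q$ be as in Definition~\ref{def:code}, and let $x\in gAg$ be a normalizer. Split $q$ into two non-zero projections of $D$ and apply Lemma~\ref{lem:local} to them. This gives orthogonal, non-zero projections $e,f\leq q$ in $D$ and $u\in fAe$ with $u^*u=e$. The same lemma gives a partition $\{r_j\}_j$ of $g$ and $w_j\in eAr_j$ with $w_j^*w_j=r_j$. Put
\begin{equation}
w:=\sum_jw_j,\qquad z:=w+u+uwx,\qquad y:=z+z^*.
\end{equation}
Then $eyr_j=w_j$, $fye=u$ and $fyg=uwx$. So $C^*(D,y)$ contains each $w_j$ and $wx=u^*(uwx)$. Since $x^*r_jx$ and $xx^*$ lie in the abelian algebra $D$, it also contains
\begin{equation}
\sum_jw_j^*(wx)(x^*r_jx)=\sum_jw_j^*wr_j\,xx^*x=\sum_jr_j\,xx^*x=xx^*x.
\end{equation}
Finally, $x=\lim_nxx^*x(x^*x+1/n)^{-1}\in C^*(D,y)$. Thus $y$ is a $(q,g)$-code for $x$.
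\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:regular}]
By Lemma~\ref{lem:normalizercode}, Proposition~\ref{prop:sum} applies to the set of normalizers of $D$.
\end{proof}

\subsection{Examples}

\begin{cor}\label{cor:examples}
Each of the following is singly generated:
\begin{enumerate}
\item a simple, separable, unital $C^*$-algebra with a unital, regular subalgebra $C(X)$;
\item the full or reduced crossed product of a minimal action of a countable group on $X$;
\item a $C^*$-completion of the amalgamated free product of countably many separable, unital $C^*$-algebras over a common unital, regular subalgebra $C(X)$, provided one of the factors is simple;
\item a tensor product, in any $C^*$-norm, of one of these with a separable, unital $C^*$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
We check the hypotheses of Theorem~\ref{intro:regular}, which are clear in (1). In (2), the group unitaries are normalizers, and finitely many translates of any non-empty clopen set cover $X$. In (3), the normalizers from the factors generate the product, and the non-zero projections of $C(X)$ are already full in the simple factor. In (4), the unitaries of the second factor normalize $C(X)\otimes1$, and full projections stay full.
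\end{proof}

If the reduced crossed product by a subgroup is simple, then that subgroup acts minimally, and hence so does the whole group. So (2) includes the crossed products of \cite[Corollary~3.22]{BCC}. It also includes the minimal actions without dynamical comparison found in \cite{BP}.

\begin{rmk}
If $x$ commutes with $D$, then $\mathcal I(x\mid P)\leq\max_{p\in P}\tau(p)$, so $x$ has small area by Lemma~\ref{lem:cut}. The hypotheses of Theorem~\ref{thm:area} therefore pass to tensor products with separable, unital $C^*$-algebras, which recovers \cite[Corollary~3.25]{BCC}.
\end{rmk}

\section{Tracially AF algebras}

This section is independent of the previous one. We first extract from the definition the weak form of tracial approximation that we need, and then show that it makes generating pairs dense.

\subsection{Properties of tracially AF algebras}
We use Lin's notion \cite{Lin} in the form given in \cite[Definition~4.1]{BCC}.

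\begin{defn}\label{def:TAF}
A unital $C^*$-algebra $A$ is \emph{tracially AF} if, given a finite set $\mathfrak F\subseteq A$, $x_1\in\mathfrak F$, $\delta>0$ and a non-zero $a\in A_+$, there is a finite-dimensional $C^*$-subalgebra $F\subseteq A$ whose unit $p$ satisfies
\begin{equation}\label{eq:TAF}
\norm{pd-dp}<\delta\quad\text{and}\quad\dist(pdp,F)<\delta\qquad\text{for all }d\in\mathfrak F,
\end{equation}
as well as $\norm{px_1p}\geq\norm{x_1}-\delta$ and $1-p\precsim a$. A non-unital algebra $A$ is tracially AF if $A^\sim$ is.
\end{defn}

We quote three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $A$ is simple, separable and tracially AF, then $A^\sim$ has real rank zero and stable rank one (\cite[Theorem~3.4]{Lin}; see \cite[Corollary~A.22]{FG} for non-unital $A$).
\item In an algebra of real rank zero, and in each of its corners, the self-adjoint elements with finite spectrum are dense in the self-adjoint part \cite[Theorem~2.6 and Corollary~2.8]{BrownPedersen}.
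\item The Murray--von Neumann semigroup of a unital algebra of stable rank one is cancellative \cite[Proposition~6.5.1]{Blackadar}.
\end{enumerate}

\begin{lemma}\label{lem:half}
Let $A$ be simple, separable and tracially AF. For every finite set $\mathfrak F\subseteq A^\sim$ and $\delta>0$, there is a finite-dimensional $C^*$-subalgebra $F\subseteq A^\sim$ whose unit $p$ satisfies \eqref{eq:TAF} and $1-p\precsim p$.\footnote{With a version of the definition that includes the condition $n[1-p]\leq[p]$, there is nothing to prove.}
\end{lemma}

\begin{proof}
If $A=\mathbb C$, take $F=A$. Otherwise $A^\sim$ is not commutative, so by (F1) and (F2) it has a non-central projection $f$. Pick a non-zero $r\in(1-f)A^\sim f$ and apply Definition~\ref{def:TAF} with $a=r^*r$. Since $a$ is orthogonal and Cuntz equivalent to $rr^*$,
\begin{equation}
(1-p)\oplus(1-p)\precsim a\oplus a\precsim r^*r+rr^*\precsim1.
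\end{equation}
So $2[1-p]\leq[p]+[1-p]$ in the Murray--von Neumann semigroup, and (F3) gives $[1-p]\leq[p]$.
\end{proof}

The next lemma is folklore.

\begin{lemma}\label{lem:fd}
Let $F$ be a finite-dimensional $C^*$-algebra and let $T\subseteq\mathbb R$ be finite. The pairs $(a,b)$ that generate $F$ and satisfy $\sigma(a)\cap T=\emptyset$ are dense in $F_{sa}\times F_{sa}$.
\end{lemma}

\begin{proof}
Write $a=\sum_i\alpha_if_i$ with minimal projections $f_i$ summing to $1_F$. Perturb the $\alpha_i$ so that they are distinct and lie outside $T\cup\{0\}$; then $f_i\in C^*(a)$. Perturb $b$ so that $f_ibf_j\neq0$ whenever $f_iFf_j\neq0$. Each $f_iFf_j$ has dimension at most one, so $C^*(a,b)=F$.
\end{proof}

\subsection{Generator rank of tracially AF algebras}
Simplicity plays no further role, and the remainder $1-p$ need not be small.

\begin{thm}\label{thm:generic}
Let $A$ be a separable, unital $C^*$-algebra of real rank zero. Suppose that for every finite set $\mathfrak F\subseteq A$ and $\delta>0$ there is a finite-dimensional $C^*$-subalgebra $F\subseteq A$ whose unit $p$ satisfies \eqref{eq:TAF} and $1-p\precsim p$. Then the pairs that generate $A$ are dense in $A_{sa}\times A_{sa}$.
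\end{thm}

\begin{proof}
For $c\in A_+$ and $\varepsilon>0$, the set
\begin{equation}
U(c,\varepsilon):=\{(x,y)\in A_{sa}\times A_{sa}\mid\dist(c,C^*(x,y))<\varepsilon\}
\end{equation}
is open, because polynomials in $x,y$ depend continuously on $(x,y)$. If $(c_k)_k$ is dense in $A_+$, then every pair in $\bigcap_{k,m}U(c_k,1/m)$ generates $A$. By Baire's theorem, it suffices to show that each $U(c,\varepsilon)$ is dense.

Let $a,b\in A_{sa}$ and $0<\delta<\varepsilon/2$. Choose $F$ and $p$ for $\{a,b,c\}$ and $\delta$. Put $e:=1-p$, and fix $v\in pAe$ with $v^*v=e$. Since $\norm{d-pdp-ede}=\norm{pd-dp}$ for every $d\in A$, \eqref{eq:TAF} gives $a_0,b_0,c_0\in F_{sa}$ with
\begin{equation}\label{eq:split}
\norm{a-a_0-a_1}<2\delta,\quad\norm{b-b_0-ebe}<2\delta,\quad\norm{c-c_0-ece}<2\delta,
\end{equation}
where $a_1=eae$. These inequalities survive small perturbations. By (F2), we may therefore replace $a_1$ by a self-adjoint element of $eAe$ with finite spectrum. By Lemma~\ref{lem:fd}, we may then assume that $a_0,b_0$ generate $F$ and that the spectrum of $a_0$ in $F$ misses $\sigma(a_1)\cup\{0\}$. Define
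\begin{equation}
t:=v(ece)^{1/2}\in pAe,\qquad x:=a_0+a_1,\qquad y:=b_0+ebe+\lambda(t+t^*),
\end{equation}
with $\lambda>0$ so small that $\norm{y-b}<2\delta$. We also have $\norm{x-a}<2\delta$.

By the choice of spectra, $p\in C^*(x)$. Hence $C^*(x,y)$ contains
\begin{equation}
px=a_0,\qquad pyp=b_0,\qquad py-pyp=\lambda t.
\end{equation}
It therefore contains $F$ and $t^*t=ece$, and so it contains $c_0+ece$. By \eqref{eq:split}, $(x,y)\in U(c,\varepsilon)$. As $\delta$ was arbitrarily small, $U(c,\varepsilon)$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:TAF}]
By (F1) and Lemma~\ref{lem:half}, Theorem~\ref{thm:generic} applies to $A^\sim$. So $\gr(A)\leq1$, and $A^\sim$ is generated by two self-adjoint elements. If $A$ is not unital, subtract their scalar parts to get $x,y\in A_{sa}$ with $C^*(x,y)+\mathbb C1=A^\sim$. Then $C^*(x,y)=A$.
\end{proof}

\end{document}
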